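\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\om}{\Omega}

\begin{document}
\title{Injective Noncommutative Rational Maps\\ Have Rational Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An injective noncommutative polynomial self-map is known to have a polynomial inverse. We prove the rational counterpart, conjectured by Augat: a noncommutative rational self-map that is injective on a dense open set of matrix tuples closed under direct sums defines an automorphism of the free skew field. The main step is a membership theorem. A rational function lies in the skew field generated by $r_1,\ldots,r_h$ exactly when it is constant on the fibers of $(r_1,\ldots,r_h)$ over the invertibility set of some full linear pencil. A rational implicit function theorem is also obtained. The proof starts from an infinite dimensional intertwiner, cuts it down to a partial shift form, and completes that form to matrices.
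\end{abstract}

\section*{INTRODUCTION}

A rational expression in $g$ noncommuting variables can be evaluated at $g$-tuples of matrices of any size, provided the inverses that occur in it exist. When expressions with the same values are identified, one obtains the \emph{free skew field} $\F$ of Amitsur \cite{Am} and Cohn \cite{Co}; see \cite{KVV} for the function-theoretic description. Its automorphisms are the noncommutative birational maps. Such maps appear, for instance, in the study of bianalytic maps between free spectrahedra \cite{AHKM}, and one would like to recognize them from their values on matrices.

In commuting variables, an injective polynomial self-map of $\C^g$ has a polynomial inverse, and a rational self-map that is injective on a dense open set has a rational inverse. The first statement has a noncommutative version. Building on Helton, Klep and McCullough \cite{HKM}, Pascoe \cite{Pa} showed that a noncommutative map is injective exactly when its derivative is injective at every point. Dicks and Lewin \cite{DL} and Schofield \cite{Sc} proved the Jacobian conjecture for free algebras. Augat \cite{Au} then proved the free Grothendieck theorem: a noncommutative polynomial self-map that is injective at every matrix size has a noncommutative polynomial inverse.

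Augat has conjectured in lectures that the second statement has a noncommutative version too: injectivity on a dense free set, invertibility of the Jacobian matrix, and the existence of a rational inverse should be equivalent. (We know of no printed statement. The formulation below is ours, and Example \ref{sylvester} shows that the dense set must be taken open.) The commutative theorem can be applied at each matrix size, but it only yields an inverse that is rational in the matrix entries. Such functions, which Augat encountered in \cite{Au}, need not belong to $\F$. The inverse function theorems of \cite{Pa} and \cite{Ma} produce analytic inverses and do not address this point.

Theorem \ref{inverse} proves the conjecture. It also gives a determinantal test, which takes the place of the constancy of the Jacobian determinant. We derive it from Theorem \ref{member}, which describes every finitely generated skew subfield of $\F$ by means of matrix evaluations. This description resembles M. Hall's theorem \cite{Ha} that finitely generated subgroups of free groups are separable in finite quotients. The same argument shows that the implicit functions of Agler and McCarthy \cite{AM} are generically rational when the equation is rational and their derivative hypothesis holds on the invertibility set of a pencil (Theorem \ref{implicit}).

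Our method has parallels in Mancuso \cite{Ma}. There, block triangular identities relate injectivity to the derivative at infinite dimensional points. These points are controlled through \emph{shift forms}, a construction credited in \cite{Ma} to Pascoe, in which a tuple is recorded by its action on nested finite dimensional spaces generated from one vector. Mancuso uses the finite pieces to reach a limiting operator at which injectivity fails. We travel in the opposite direction. If $s$ is not rational in $r$, there is an infinite dimensional point at which an intertwiner for $r$ fails to intertwine $s$. Two stages of a shift form record this failure, and we show that they can be completed to matrices without meeting any prescribed singularity.

Several ingredients have earlier sources. The infinite dimensional point is the bimodule ordinarily used to test for ring epimorphisms, as in \cite{Sc}. Truncation to a finite dimensional subspace is the idea behind Bergman's Nullstellensatz \cite{HM}. Our completion lemma is a variant of Vol\v{c}i\v{c}'s extension theorem for linear pencils \cite{Vo}, and we prove it in the form we need.

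\section{PRELIMINARIES}\label{prelim}

We write $M_n$ for the complex $n\times n$ matrices and $X^{\oplus a}$ for the direct sum of $a$ copies of a tuple $X$. If $U$ is a set of matrix tuples, $U(n)$ denotes its \emph{level} $U\cap M_n^g$. All skew fields contain $\C$ in their center, and all skew subfields contain $\C$.

A \emph{pencil} of size $k$ is an expression $L=A_0+A_1x_1+\dots+A_gx_g$ with $A_j\in M_k$. It is evaluated by $L(X)=A_0\otimes I+\sum_jA_j\otimes X_j$.

\begin{definition}
Put $\om_L=\{X:\det L(X)\neq0\}$. If this set is nonempty, we call $L$ \emph{full} and $\om_L$ a \emph{principal domain}. A nonempty set $U$ of matrix tuples is \emph{large} if it is closed under direct sums and each of its nonempty levels is open and dense in the Euclidean topology.
\end{definition}

Principal domains are large and invariant under similarity. They contain every block triangular tuple whose diagonal blocks they contain. By passing to common multiples of sizes, one sees that two large sets have a large intersection. In particular, $\om_L\cap\om_{L'}=\om_{L\oplus L'}$ is a principal domain whenever $L$ and $L'$ are full.

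We use three standard results.

\begin{itemize}
\item[(F1)] (\cite{Am,Co,KVV}.) Every full pencil is invertible over $\F$. Every element of $\F$ has a \emph{realization} $c^TL^{-1}b$, with $L$ full and $b,c$ complex vectors. This element is zero if and only if $(c^T\otimes I)L(X)^{-1}(b\otimes I)=0$ for all $X\in\om_L$. A unital homomorphism from $\C\langle x_1,\ldots,x_g\rangle$ to a $\C$-algebra extends uniquely to $\F$ if it makes all full pencils invertible.

\item[(F2)] (\cite{Co,FR}; see also \cite{GGOW}.) Let $C_1,\ldots,C_q\in M_k$. There exist $n$ and $U_\gamma\in M_n$ with $\sum_\gamma C_\gamma\otimes U_\gamma$ invertible if and only if $\dim\sum_\gamma C_\gamma W\geq\dim W$ for every subspace $W\subset\C^k$.

\item[(F3)] (\cite{Pr,Sa}.) For each $n$, the rational maps from $M_n^g$ to $M_n$ that commute with simultaneous conjugation form a skew field under pointwise operations. We denote it by $\E_n$.
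\end{itemize}

An element of $\F$ is \emph{regular} on a principal domain $\om$ if it has a realization whose pencil is invertible throughout $\om$. Let $\R(\om)$ be the set of these elements. It contains the variables. It is an algebra, since sums and products are realized by the pencils
\[
\begin{bmatrix}L_1&0\\0&L_2\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}L_1&-b_1c_2^T\\0&L_2\end{bmatrix}.
\]
By (F1), evaluation at $X\in\om(n)$ is a well-defined homomorphism $\R(\om)\to M_n$. Any finite subset of $\F$ lies in some $\R(\om)$. Any finite subset of $\R(\om)$ can be realized with a single pencil $L$ satisfying $\om_L=\om$.

Let $r=c^TL^{-1}b$, let $X\in\om_L(n)$ and $Y\in\om_L(m)$, and let $H$ be a $g$-tuple of $n\times m$ matrices. Define
\begin{equation}\label{delta}
\Delta r(X,Y)[H]=-(c^T\otimes I)L(X)^{-1}\Big(\sum_{j=1}^gA_j\otimes H_j\Big)L(Y)^{-1}(b\otimes I).
\end{equation}
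The derivative of $r$ is $Dr(X)=\Delta r(X,X)$. For tuples of functions we apply these definitions to each component. If $r$ has exactly $g$ components, $\Delta r(X,Y)$ is an endomorphism of a space of dimension $gnm$, and we put
\[
\delta_r(X,Y)=\det\Delta r(X,Y).
\]

Finally, let $V$ be an $\F$-bimodule on which $\C$ acts centrally. Apply (F1) to the algebra $\F\oplus V$ with $V^2=0$. It shows that a $\C$-linear derivation $d:\F\to V$ may be assigned arbitrary values $dx_j$, and that these determine it through
\begin{equation}\label{deriv}
d(c^TL^{-1}b)=-\sum_{j=1}^gc^TL^{-1}A_j\,(dx_j)\,L^{-1}b.
\end{equation}
Thus, for $r\in\F^g$, we have $dr_i=\sum_jJ_{ij}\,dx_j$ for a unique matrix $J$ over $\F\otimes_\C\F^{\rm op}$, independent of $V$ and $d$. This is the \emph{Jacobian matrix} of $r$. Comparing (\ref{delta}) with (\ref{deriv}) shows that $J$ evaluates to $\Delta r(X,Y)$ when $a\otimes a'$ acts by $H\mapsto a(X)Ha'(Y)$.

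\section{MAIN RESULTS}\label{main}

The results are stated here and proved in Section \ref{proofs}. For $r=(r_1,\ldots,r_h)\in\F^h$, let $\C(r)$ be the skew subfield generated by the $r_i$. No independence of the $r_i$ is assumed, and $h$ is arbitrary.

\begin{theorem}\label{member}
For $r\in\F^h$ and $s\in\F$, the following are equivalent.
\begin{enumerate}
\item $s\in\C(r)$.
\item There is a principal domain $\om$, on which $r$ and $s$ are regular, such that $r(X)=r(Y)$ implies $s(X)=s(Y)$ for $X,Y\in\om$.
\item There is a principal domain $\om$, on which $r$ and $s$ are regular, such that $Dr(X)[H]=0$ implies $Ds(X)[H]=0$ for $X\in\om$.
\end{enumerate}
\end{theorem}

So if $s$ is any function of $r$ on a principal domain, it is a rational function of $r$. Taking $s$ to be each of the variables gives a statement about left inverses.

\begin{corollary}\label{left}
A tuple $r\in\F^h$ generates $\F$ if and only if it is injective on some principal domain. In particular, every injective noncommutative polynomial map from $g$-tuples to $h$-tuples has a noncommutative rational left inverse.
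\end{corollary}

When $h=g$, principal domains can be replaced by arbitrary large sets.

\begin{theorem}\label{inverse}\emph{(Rational Inverse Function Theorem)}
Let $r\in\F^g$ be regular on the principal domain $\om$. The following are equivalent.
\begin{enumerate}
\item $r$ is injective on a large subset of $\om$.
\item $\delta_r$ is not identically zero on $\om\times\om$, and on each $\om(n)\times\om(m)$ it is the product of a function of $X$ and a function of $Y$.
\item $Dr(X)$ is invertible for every $X$ in some principal domain contained in $\om$.
\item The Jacobian matrix of $r$ is invertible over $\F\otimes_\C\F^{\rm op}$.
\item The substitution $x_j\mapsto r_j$ extends to an automorphism of $\F$; that is, $r$ has a two-sided noncommutative rational inverse.
\end{enumerate}
\end{theorem}

The implication (iv)$\Rightarrow$(v) is within reach of the algebraic methods of \cite{Sc}. The substance of the theorem is that the conditions (i)--(iii), which concern only matrices, imply (v).

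For the next result we use variables $x=(x_1,\ldots,x_g)$ and $y=(y_1,\ldots,y_h)$. It does not follow formally from Theorem \ref{inverse}, since an expression for the inverse of $(x,f)$ might be undefined wherever $f=0$.

\begin{theorem}\label{implicit}\emph{(Rational Implicit Function Theorem)}
Let $f=(f_1,\ldots,f_h)$ be regular on a principal domain $\om$ in the variables $(x,y)$. Suppose that $f$ has a zero in $\om$ and that $K\mapsto Df(X,Y)[0,K]$ is injective for every $(X,Y)\in\om$.

Then there are a principal domain $\om'$ in the variables $x$ and $\phi\in\R(\om')^h$ such that, for every $X\in\om'$, the tuple $\phi(X)$ is the unique $Y$ with $(X,Y)\in\om$ and $f(X,Y)=0$.
\end{theorem}

Two examples indicate the limits of these statements.

\begin{example}\label{sylvester}
Let $r=(x_1,\,x_1x_2+x_2x_1)$. At scalar points $\delta_r(X,Y)=X_1+Y_1$, so $r$ has no rational inverse. Nevertheless, $r$ is birational at each fixed matrix size, because its inversion is a Sylvester equation.

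Moreover, suppose $\Sigma\subset\C$ is disjoint from $-\Sigma$. Then $r$ is injective on the tuples for which $X_1$ has spectrum in $\Sigma$, and this set is closed under direct sums and similarities. It is open if $\Sigma$ is the open right half-plane, and it is dense if $\Sigma$ is dense. Neither openness nor density can therefore be omitted from Theorem \ref{inverse} (i).
\end{example}

\begin{example}
The polynomial map $p=(x_1,\,x_1x_2,\,x_2x_1,\,x_2-x_2x_1x_2)$ is injective. Indeed, if $p(X)=p(Y)$, the first three components give $X_1=Y_1$ and $X_2X_1X_2=Y_2X_1Y_2$, and the fourth then gives $X_2=Y_2$. Since $p(t,1/t)=(t,1,1,0)$, there is no polynomial left inverse. Thus rational functions are needed in Corollary \ref{left}.
\end{example}

\section{FOUNDATIONAL PROPERTIES}\label{found}

We first record the block triangular calculus. Lemmas \ref{triangle} and \ref{three} are rational forms of arguments in \cite{HKM,Pa,Ma}.

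\begin{lemma}\label{triangle}
Let $r\in\R(\om)$ and $X,Y\in\om$. For $H$ and $W$ of the appropriate sizes,
\begin{align}
r\left(\begin{bmatrix}X&H\\0&Y\end{bmatrix}\right)&=\begin{bmatrix}r(X)&\Delta r(X,Y)[H]\\0&r(Y)\end{bmatrix},\label{tri}\\
\Delta r(X,Y)[XW-WY]&=r(X)W-Wr(Y).\label{comm}
\end{align}
If $r\in\R(\om)^g$, then $\delta_r(X^{\oplus a},Y^{\oplus b})=\delta_r(X,Y)^{ab}$.
\end{lemma}

\begin{proof}
Formula (\ref{tri}) comes from inverting a block triangular value of $L$. For (\ref{comm}), substitute
\[
\sum_jA_j\otimes(X_jW-WY_j)=L(X)(I\otimes W)-(I\otimes W)L(Y)
\]
in (\ref{delta}). Finally, $\Delta r(X^{\oplus a},Y^{\oplus b})$ acts as $\Delta r(X,Y)$ on each of the $ab$ blocks of $H$.
\end{proof}

\begin{lemma}\label{three}
For $r\in\R(\om)^h$ and $s\in\R(\om)$, the following conditions are equivalent, with $X$ and $Y$ ranging over $\om$.
\begin{enumerate}
\item $r(X)=r(Y)$ implies $s(X)=s(Y)$.
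\item $Dr(X)[H]=0$ implies $Ds(X)[H]=0$.
\item $r(X)W=Wr(Y)$ implies $s(X)W=Ws(Y)$, for rectangular matrices $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i) and $Dr(X)[H]=0$. By (\ref{tri}), $r$ has the same value at $X\oplus X$ and at $\left[\begin{smallmatrix}X&H\\0&X\end{smallmatrix}\right]$. Hence so does $s$, and $Ds(X)[H]=0$.

Assume (ii) and $r(X)W=Wr(Y)$. Put $Z=X\oplus Y$ and $N=\left[\begin{smallmatrix}0&W\\0&0\end{smallmatrix}\right]$. Then $N$ commutes with $r(Z)$, so $Dr(Z)[ZN-NZ]=0$ by (\ref{comm}). By (ii) and (\ref{comm}) again, $N$ commutes with $s(Z)$. This is (iii).

Taking $W=I$ in (iii) gives (i).
\end{proof}

\begin{lemma}\label{border}
Let $P$ be a square matrix over $\R(\om)$ with $P(X)$ invertible for some $X\in\om$. Then $P$ is invertible over $\F$, and $\{X\in\om:\det P(X)\neq0\}$ is a principal domain.
\end{lemma}

\begin{proof}
Write $P=CL^{-1}B$ with $B,C$ constant and $\om_L=\om$. By taking Schur complements, the set in question is the invertibility set of the pencil $L\oplus\left[\begin{smallmatrix}L&B\\C&0\end{smallmatrix}\right]$. This pencil is therefore full, hence invertible over $\F$. The same Schur complement shows that $P$ is invertible over $\F$.
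\end{proof}

The last lemma of this section is the only place where density is used.

\begin{lemma}\label{split}
Let $U\subset\C^a$ and $U'\subset\C^b$ be open and dense. A polynomial $N(X,Y)$ without zeros on $U\times U'$ is the product of a polynomial in $X$ and a polynomial in $Y$.
\end{lemma}

\begin{proof}
Suppose an irreducible factor $\pi$ of $N$ involves both $X$ and $Y$. A nonzero partial derivative of $\pi$ cannot vanish identically on the irreducible hypersurface $\{\pi=0\}$. Hence the set $Z$ of points of this hypersurface at which both partial gradients $\partial_X\pi$ and $\partial_Y\pi$ are nonzero is a nonempty manifold. The two coordinate projections are submersions on $Z$, and so they are open maps. The preimages of $U$ and $U'$ are then open and dense in $Z$. They intersect, which gives a zero of $N$ in $U\times U'$.
\end{proof}

\section{PARTIAL SHIFT FORMS AND THEIR COMPLETIONS}\label{shift}

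Suppose a tuple of operators maps a finite dimensional space $V_0$ into a finite dimensional space $V_1\supset V_0$. In a basis of $V_1$ that extends a basis of $V_0$, its restriction to $V_0$ has the following form.

\begin{definition}
A \emph{partial shift form} is a tuple $T=(T_0,\ldots,T_g)$ of $\beta\times\alpha$ matrices over a skew field, where $\beta\geq\alpha$ and $T_0=\left[\begin{smallmatrix}I_\alpha\\0\end{smallmatrix}\right]$. For a pencil $L$ with coefficients $A_j$, we put $L[T]=\sum_{j=0}^gA_j\otimes T_j$.
\end{definition}

Call a full pencil with coefficients $B_0,\ldots,B_g\in M_\kappa$ \emph{irreducible} if
\[
\dim\sum_jB_jW>\dim W\qquad\text{whenever }0\neq W\subsetneq\C^\kappa.
\]
Fullness already gives the weak inequality for all $W$. If equality holds for some nonzero proper $W$, constant row and column operations make the pencil block triangular with two full diagonal blocks. By induction, every full pencil can be made block triangular with irreducible diagonal blocks. These operations do not change $\om_L$, and in a realization they can be absorbed into $b$ and $c$.

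The next lemma completes a partial shift form to a point of a given principal domain.

\begin{lemma}\label{complete}
Let $L$ be block triangular with irreducible diagonal blocks $L_1,\ldots,L_q$. Let $T$ be a $\beta\times\alpha$ partial shift form over $\C$ such that every $L_\nu[T]$ is injective. Then there are $n'$, a point $X\in\om_L(n')$, and an injective linear map $\iota:\C^\beta\to\C^{n'}$ such that
\begin{equation}\label{agree}
X_j\,\iota\,T_0=\iota\,T_j\qquad(1\leq j\leq g).
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the size of $L$ and choose $N>\max\{\beta,k\alpha\}$. Append zero rows, so that the $T_j$ become $N\times\alpha$ matrices. Let $E_{pp'}$ be the $N\times(N-\alpha)$ matrix units. Given $n$ and matrices $U_{jpp'}\in M_n$, form the square matrices
\[
\widehat X_j=\Big[\;T_j\otimes I_n\quad\ \sum_{p,p'}E_{pp'}\otimes U_{jpp'}\;\Big]\qquad(0\leq j\leq g).
\]

Let $B$ be one of the $L_\nu$, or the constant pencil $1$ of size one. Denote its coefficients by $B_j$ and its size by $\kappa$. In either case $B$ is irreducible and $B[T]$ is injective. We claim that $\sum_jB_j\otimes\widehat X_j$ is invertible for some $n$ and some choice of the $U_{jpp'}$.

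Let $Q$ be the quotient map of $\C^\kappa\otimes\C^N$ by the range of $B[T]$. Its kernel has dimension $\kappa\alpha$, and its range has dimension $\kappa(N-\alpha)$. The matrix $\sum_jB_j\otimes\widehat X_j$ is invertible exactly when
\[
\sum_{j,p,p'}Q(B_j\otimes E_{pp'})\otimes U_{jpp'}
\]
is invertible. We check the criterion (F2) for these square coefficients.

Take a nonzero subspace $\mathcal W\subset\C^\kappa\otimes\C^{N-\alpha}$. Let $W\subset\C^\kappa$ be the smallest subspace with $\mathcal W\subset W\otimes\C^{N-\alpha}$, and put $W'=\sum_jB_jW$. Then
\[
\sum_{j,p,p'}Q(B_j\otimes E_{pp'})\,\mathcal W=Q(W'\otimes\C^N).
\]
If $W=\C^\kappa$, then $W'=\C^\kappa$, and the right side has dimension $\kappa(N-\alpha)\geq\dim\mathcal W$. Otherwise $\dim W'\geq\dim W+1$, and the right side has dimension at least
\[
N(\dim W+1)-\kappa\alpha\geq N\dim W\geq\dim\mathcal W.
\]
This proves the claim.

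By taking direct sums, the claim holds with one value of $n$ for all of the finitely many pencils $B$. Each of them imposes a nonempty Zariski open condition on the $U_{jpp'}$, so a single choice works for all. For that choice, $\widehat X_0$ and $\sum_jA_j\otimes\widehat X_j$ are invertible. Put $X_j=\widehat X_j\widehat X_0^{-1}$. Then
\[
L(X)=\Big(\sum_{j=0}^gA_j\otimes\widehat X_j\Big)(I\otimes\widehat X_0)^{-1}
\]
is invertible.

Fix a nonzero $\epsilon\in\C^n$ and define $\iota v=(v\oplus0)\otimes\epsilon\in\C^N\otimes\C^n$. By construction, $\widehat X_j\iota T_0=\iota T_j$ for $0\leq j\leq g$. The case $j=0$ says that $\widehat X_0$ fixes the range of $\iota T_0$ pointwise, and (\ref{agree}) follows.
\end{proof}

Our partial shift forms will first have entries in a skew field. The following property lets us replace those entries by matrices.

\begin{definition}
A skew field $\E$ is \emph{matricial} if every finite system of noncommutative polynomial equations with complex coefficients that has a solution in $\E$ also has a solution in $M_m$ for some $m\geq1$.
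\end{definition}

The free skew field is matricial: a solution lies in some $\R(\om)$ and can be evaluated at a point of $\om$. Each $\E_n$ is matricial, by evaluation at a point where finitely many given elements are defined. An ultraproduct of matricial skew fields is matricial, because a finite system solvable in the ultraproduct is solvable in some factor.

We can now prove the statement on which all the main results rest.

\begin{proposition}\label{transfer}
Let $r_i=c_i^TL^{-1}b_i$ for $0\leq i\leq h$. Suppose that $r_0$ is constant on the fibers of $(r_1,\ldots,r_h)$ in $\om_L$. Let $\E$ be a matricial skew field, and let $\xi\in\E^g$ be such that $L(\xi)$ is invertible. Put $\rho_i=c_i^TL(\xi)^{-1}b_i$. Then $\rho_0$ lies in the skew subfield $\D$ of $\E$ generated by $\rho_1,\ldots,\rho_h$.
\end{proposition}

\begin{proof}
We may assume that $L$, of size $k$, is block triangular with irreducible diagonal blocks $L_\nu$. Each $L_\nu(\xi)$ is then invertible over $\E$. Suppose that $\rho_0\notin\D$.

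\smallskip
\emph{Step 1: an intertwiner.} Consider the $\E$-bimodule $V=\E\otimes_\D\E$ and the vector $w=1\otimes1$. We regard $V$ as a right vector space over $\E$, on which $\E$ acts from the left by linear operators. The elements $1$ and $\rho_0$ are right linearly independent over $\D$, so $\rho_0\otimes1\neq1\otimes\rho_0$. Thus
\begin{equation}\label{witness}
\rho_iw=w\rho_i\quad(1\leq i\leq h),\qquad\rho_0w\neq w\rho_0.
\end{equation}

\emph{Step 2: a partial shift form.} For $0\leq i\leq h$, let $u_i=L(\xi)^{-1}(b_i\otimes w)\in V^k$, so that $c_i^Tu_i=\rho_iw$. Let $V_0$ be the right span of $w$ and of all entries of the $u_i$, and set
\[
V_1=V_0+\xi_1V_0+\dots+\xi_gV_0.
\]
Both spaces are finite dimensional over $\E$. Choose a basis of $V_0$ and extend it to $V_1$. The inclusion $V_0\to V_1$ and the restrictions of the $\xi_j$ define a partial shift form $T$ over $\E$.

Identify $w$ and the $u_i$ with their coordinate columns in $V_0$ and $V_0^k$. The following statements hold.
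\begin{itemize}
\item[(a)] $L(\xi)$ has an inverse $G$, and $\rho_i=c_i^TGb_i$.
\item[(b)] Each $L_\nu[T]$ has a left inverse.
\item[(c)] $L[T]u_i=b_i\otimes T_0w$ for $0\leq i\leq h$.
\item[(d)] $(c_i^T\otimes I)u_i=w\rho_i$ for $1\leq i\leq h$.
\item[(e)] The column $(c_0^T\otimes I)u_0-w\rho_0$ has a left inverse.
\end{itemize}
For (b), note that $L_\nu[T]$ is the matrix of a restriction of the bijection induced by $L_\nu(\xi)$, and an injective matrix over a skew field is left invertible. Statement (c) is the definition of $u_i$. Statements (d) and (e) express (\ref{witness}).

\smallskip
\emph{Step 3: specialization.} Treat as unknowns the $\xi_j$, the $\rho_i$, and the entries of $G$, of $T_1,\ldots,T_g$, of $w$, of the $u_i$, and of the left inverses. Then (a)--(e) form a finite system of polynomial equations. Since $\E$ is matricial, it has a solution in some $M_m$.

In this solution $\xi$ becomes a point $Y\in\om_L(m)$, and $\rho_i$ becomes $r_i(Y)$. The tuple $T$ becomes a partial shift form over $\C$, and $w$ and the $u_i$ become complex matrices with $m$ columns. We keep the letters $T,w,u_i$ for these objects.

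\smallskip
\emph{Step 4: completion.} By (b), Lemma \ref{complete} applies and gives $X\in\om_L$ and $\iota$. Put $W=\iota T_0w$. From (\ref{agree}) and (c),
\[
L(X)(I\otimes\iota T_0)u_i=(I\otimes\iota)L[T]u_i=b_i\otimes W.
\]
Since $L(X)$ is invertible, it follows that $r_i(X)W=\iota T_0(c_i^T\otimes I)u_i$. Therefore
\[
r_i(X)W-Wr_i(Y)=\iota T_0\big((c_i^T\otimes I)u_i-w\,r_i(Y)\big).
\]
By (d), this vanishes for $1\leq i\leq h$. By (e) and the injectivity of $\iota T_0$, it is nonzero for $i=0$. This contradicts the implication (i)$\Rightarrow$(iii) of Lemma \ref{three}.
\end{proof}

\section{PROOFS OF MAIN RESULTS}\label{proofs}

\begin{proof}[Proof of Theorem \ref{member}]
Conditions (ii) and (iii) are equivalent by Lemma \ref{three}.

Suppose (i) holds. Then $s$ is obtained from the $r_i$ and scalars by finitely many sums, products and inversions. Choose $\om$ so that the $r_i$ and all intermediate results lie in $\R(\om)$. Evaluation at $X\in\om$ is a homomorphism, so $s(X)$ is obtained from $r(X)$ by the same operations. This gives (ii).

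Suppose (ii) holds. Realize $r_0=s$ and $r_1,\ldots,r_h$ with one pencil $L$ such that $\om_L=\om$. Proposition \ref{transfer}, with $\E=\F$ and $\xi=x$, gives $s\in\C(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{left}]
Apply Theorem \ref{member} with $s=x_1,\ldots,x_g$, intersecting the resulting principal domains for the forward direction. For the last assertion, the set of all matrix tuples is the principal domain of the constant pencil $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Realize the components of $r$ with one pencil $L$ such that $\om_L=\om$.

(i)$\Rightarrow$(ii). Let $r$ be injective on the large set $U\subset\om$, and let $X,Y\in U$. Suppose $\Delta r(X,Y)[H]=0$. For small $t\neq0$, both $X\oplus Y$ and $\left[\begin{smallmatrix}X&tH\\0&Y\end{smallmatrix}\right]$ belong to $U$. They have the same image by (\ref{tri}), so $H=0$. Hence $\delta_r$ has no zero on $U\times U$.

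At each pair of levels, $\delta_r$ is a polynomial divided by powers of $\det L(X)$ and $\det L(Y)$. By Lemma \ref{split}, it is a product of the required kind whenever both levels of $U$ are nonempty. For general $n$ and $m$, choose $a$ with $U(a)\neq\emptyset$. Then $U(an)$ and $U(am)$ are nonempty, so
\[
\delta_r(X,Y)^{a^2}=\delta_r(X^{\oplus a},Y^{\oplus a})
\]
is such a product on $\om(n)\times\om(m)$. By unique factorization, so is $\delta_r(X,Y)$.

(ii)$\Rightarrow$(iii). Choose $X_0\in\om(n_0)$ and $Y_0\in\om(m_0)$ with $\delta_r(X_0,Y_0)\neq0$. By (\ref{delta}), each component of $\Delta r(X,Y)[H]$ is a finite sum of terms $a(X)H_ja'(Y)$ with $a,a'\in\R(\om)$. The map $H_j\mapsto a(X)H_ja'(Y)$ has matrix $a(X)\otimes a'(Y)^T$.

It follows that, up to a reordering of coordinates, $\Delta r(X,Y_0)$ is the value at $X$ of a fixed square matrix over $\R(\om)$. In the same way, the transpose of $\Delta r(X_0,Y)$ is the value at $Y$ of a fixed square matrix over $\R(\om)$. These two matrices are invertible at $X_0$ and at $Y_0$, respectively. By Lemma \ref{border},
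\[
\om'=\{X\in\om:\delta_r(X,Y_0)\neq0\text{ and }\delta_r(X_0,X)\neq0\}
\]
is a principal domain.

Let $X\in\om'(n)$. Apply the product form of $\delta_r$ to the first arguments $X^{\oplus n_0},X_0^{\oplus n}$ and the second arguments $X^{\oplus m_0},Y_0^{\oplus n}$. With Lemma \ref{triangle} this gives
\[
\delta_r(X,X)^{n_0m_0}\,\delta_r(X_0,Y_0)^{n^2}=\delta_r(X,Y_0)^{nn_0}\,\delta_r(X_0,X)^{nm_0}\neq0.
\]
So $Dr(X)$ is invertible on $\om'$.

(iii)$\Rightarrow$(i). Let $\om'$ be the principal domain in (iii). By Lemma \ref{three}, applied with $s=x_1,\ldots,x_g$, the map $r$ is injective on $\om'$, which is a large set.

(iii)$\Rightarrow$(v). Theorem \ref{member} gives $\C(r)=\F$. Let $\Lambda$ be any full pencil, and choose $n$ such that $\om'(n)$ and $\om_\Lambda(n)$ are both nonempty. The set $r(\om'(n))$ is open, so it meets the dense set $\om_\Lambda(n)$. By Lemma \ref{border}, $\Lambda(r)$ is invertible over $\F$.

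By (F1), the substitution $x_j\mapsto r_j$ therefore extends to an endomorphism of $\F$. It is injective because $\F$ is a skew field. Its image is a skew subfield containing the $r_j$, so it is onto.

(v)$\Rightarrow$(iv). A derivation on $\F$ is freely determined by its values on the $x_j$. Transporting this statement by the automorphism, it is also freely determined by its values on the $r_i$. Hence the Jacobian matrix $J$ acts bijectively on $V^g$ for every bimodule $V$. Taking for $V$ the left regular module of $\F\otimes\F^{\rm op}$ shows that $J$ is invertible.

(iv)$\Rightarrow$(iii). Choose a principal domain $\om'\subset\om$ such that $J$ and $J^{-1}$ have entries in the subalgebra $\R(\om')\otimes\R(\om')^{\rm op}$ of $\F\otimes\F^{\rm op}$. For $X\in\om'$, evaluating $J^{-1}J=I$ at $(X,X)$ shows that $Dr(X)$ is invertible.
\end{proof}

It remains to treat implicit functions. Here we apply Proposition \ref{transfer} to an ultraproduct of the kind used by Amitsur \cite{Am} to construct the free skew field.

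\begin{proof}[Proof of Theorem \ref{implicit}]
Put $F(x,y)=(x,f(x,y))$. The hypothesis implies that $DF$ is invertible throughout $\om$. By Lemma \ref{three}, $F$ is injective on $\om$. Realize all the $x_j$, $y_i$ and $f_i$ with one pencil $L$ such that $\om_L=\om$.

Suppose $f$ has a zero at level $n_0$, and let $n$ be a multiple of $n_0$. An injective regular map of smooth complex varieties with everywhere invertible derivative is an isomorphism onto a Zariski open set. This applies to $F$ on $\om(n)$, whose image contains a point of the form $(X,0)$. Thus
\[
F^{-1}(X,0)=(X,\phi_n(X))
\]
defines a rational map $\phi_n$ on a nonempty Zariski open subset of $M_n^g$. By uniqueness, $\phi_n$ commutes with conjugation, so $\phi_n\in\E_n^h$. The matrix $L(x,\phi_n)$ is invertible over $\E_n$, since its pointwise inverse is again rational and equivariant. The chosen realizations of $x$, $y$ and $f$ take the values $x$, $\phi_n$ and $0$ at $(x,\phi_n)$, as one sees pointwise.

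Let $\E$ be a nonprincipal ultraproduct of the skew fields $\E_{\ell!}$, $\ell\geq n_0$, and let $\phi\in\E^h$ be the class of the $\phi_{\ell!}$. The skew field $\E$ is matricial. Every full pencil in $x$ is invertible over $\E_{\ell!}$ for all large $\ell$, hence over $\E$. By (F1), the skew subfield of $\E$ generated by $x$ is therefore a copy of $\F$.

Each $y_i$ is constant on the fibers of $F$ in $\om$. Proposition \ref{transfer}, applied at $\xi=(x,\phi)$, shows that each component of $\phi$ lies in the skew subfield generated by $F(\xi)=(x,0)$. That is, $\phi\in\F^h$.

The matrix $L(x,\phi)$ has entries in $\F$ and is invertible over $\E$, so it is invertible over $\F$. Also $f(x,\phi)=0$. Choose a principal domain $\om'$ on which $\phi$ and the entries of $L(x,\phi)^{-1}$ are regular. For $X\in\om'$, evaluation gives $(X,\phi(X))\in\om$ and $f(X,\phi(X))=0$. There is no other solution, because $F$ is injective.
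\end{proof}

\end{document}
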